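\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[margin=1in]{geometry}

\newcommand{\E}[1]{\mathrm{E}\left[#1\right]}
\newcommand{\Var}[1]{\mathrm{Var}\left(#1\right)}
\newcommand{\Cov}[1]{\mathrm{Cov}\left[#1\right]}
\newcommand{\diag}[1]{\mathrm{diag}\left(#1\right)}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Counting Pairs in Queues Driven by Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When arrivals trigger further arrivals, a service system fluctuates more than a Poisson model predicts. Daw and Pender quantified this for the $Hawkes/PH/\infty$ queue by finding its transient mean, its covariance with the arrival intensity, and its covariance matrix. We give a short, self-contained proof of their theorem. The proof counts pairs of customers, and the one covariance needed for the count comes from a single integration by parts. It uses no generator, transform, or martingale isometry, and it solves no vector or matrix differential equation. The same argument covers general service times and unstable arrivals, and it puts the covariance matrix in a one-line form. As an application, we show that deterministic service gives the largest steady-state variance among all service distributions with a given mean.
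\end{abstract}

\section{Introduction}

Customers often come because other customers came. A trade prompts further trades, and a visitor to a webpage passes the link to her friends. A Poisson process has independent increments and cannot describe this feedback. The process of Hawkes \cite{hawkes} describes it by raising the arrival rate at each arrival and letting the rate relax in between.

Daw and Pender \cite{dp} studied the infinite server queue with Hawkes arrivals and phase-type service. Their main theorem gives all of its first and second moments at every time. (It is Theorem 3.9 in the arXiv version, whose numbering we follow.) Their proof applies Dynkin's formula to the joint process of the intensity and the phase counts, derives differential equations for the mixed moments, and inserts the known mean and variance of the intensity. It then solves two vector equations and a Lyapunov differential equation with the help of five matrix lemmas.

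To see why less should suffice, consider a photograph of the system at time $t$. The mean queue length counts the customers in the picture, and the second moments count the pairs. With infinitely many servers, two customers affect each other only through their arrival times. So the evolution of the queue need not be followed at all. It is enough to know how much an arrival at one time raises the chance of an arrival at another, and this is a scalar question, however many phases there are.

Work on exact transient moments of such queues has largely gone through transforms or systems of moment equations. Koops, Saxena, Boxma, and Mandjes \cite{koops} obtain recursive moment equations for exponential service and a fixed point equation for the transform under general service. Karim, Laeven, and Mandjes \cite{karim1,karim2} carry both approaches to the multivariate setting. Moment equations for Hawkes processes are derived by elementary means in \cite{cui} and solved through nested matrices in \cite{dp2}.

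Our argument is closer to two other lines of work. First, it is classical that the variance of an infinite server queue is determined by the second-order statistics of its input; see \cite{eckberg,daganzo} for stationary arrivals. Gao and Zhu \cite{gao} express the covariance of the Gaussian limit of a queue with stationary Hawkes input in this way. Our pair count is a transient, multi-phase use of that idea. Second, the second-order statistics of the Hawkes process are themselves known. The stationary covariance density is due to Hawkes \cite{hawkes}, and transient moments for the exponential kernel appear in \cite{dassios,dafonseca}. General kernels are treated by a martingale representation with a resolvent in \cite{bacry} and by Malliavin calculus in \cite{hillairet}. We therefore do not claim Lemma~\ref{key} as a new fact, and the process $L$ in its proof is the standard martingale behind the representation in \cite{bacry}. None of these results is assumed below.

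\subsection{Main Contributions of Paper}

We prove the theorem of Daw and Pender, with its original hypotheses and its original closed forms, directly from the definition of the intensity. There are three steps.
\begin{enumerate}
\item One integration by parts gives the covariance of the intensity with any weighted count of past arrivals. Up to a constant the intensity is itself such a count, so the same identity determines its variance. No resolvent or isometry is needed.
\item Counting pairs turns this identity into the moments of the queue. This replaces the generator and all of the moment equations for the queue.
\item For phase-type service, one antiderivative gives the closed forms. The three long blocks of the covariance matrix in \cite{dp} turn out to be the cases $j=0,1,2$ of one expression, so they are computed together.
\end{enumerate}
The only differential equations that we solve are two scalar linear ones, and neither involves the service. The first two steps need neither stability nor phase-type service.

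\subsection{Organization of Paper}

Section~\ref{sec_hawkes} carries out the first step and Section~\ref{sec_queue} the other two, which completes the proof. Section~\ref{sec_app} gives two by-products. The Appendix writes out our statement of the covariance matrix in the longer notation of \cite{dp}. The recurring symbols are collected here.

\begin{center}
\begin{tabularx}{\textwidth}{c|X}
Symbol & Definition\\ \hline
$N_t$, $\tau_k$ & Number of arrivals in $(0,t]$ and time of the $k$th arrival\\
$\lambda_t$, $\lambda^*$ & Intensity and its baseline\\
$\alpha$, $\beta$, $\kappa$ & Jump size, decay rate, and their difference $\kappa=\beta-\alpha$\\
$m(t)$, $g(t)$ & $\E{\lambda_t}$ and $\Var{\lambda_t}+\alpha\E{\lambda_t}$\\
$S$, $\theta$ & Sub-generator and initial distribution of the service phases\\
$p_x$ & Column vector of the probabilities of being in each phase $x$ time units after arrival\\
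$Q_t$ & Column vector of the numbers of customers in each phase
\end{tabularx}
\end{center}

\section{Hawkes Arrival Process}\label{sec_hawkes}

Fix $\alpha,\beta>0$ and $\lambda^*,\lambda_0\ge0$, and put $\kappa=\beta-\alpha$. The Hawkes process $N$ has arrival times $0<\tau_1<\tau_2<\cdots$ and an intensity that obeys $\mathrm{d}\lambda_t=\beta(\lambda^*-\lambda_t)\dd t+\alpha\dd N_t$. Equivalently,
\begin{equation}\label{lam}
\lambda_t=\lambda^*+(\lambda_0-\lambda^*)e^{-\beta t}+\alpha\int_0^t e^{-\beta(t-s)}\dd N_s ,
\end{equation}
where $\int_0^t$ denotes a pathwise integral over $(0,t]$. That $\lambda$ is the intensity of $N$ means, by definition \cite[Chapter II]{bremaud}, that
\begin{equation}\label{int}
\E{\int_0^t H_s\dd N_s}=\E{\int_0^t H_s\lambda_s\dd s}
\end{equation}
for every nonnegative predictable $H$. By linearity this extends to signed $H$ whenever the right side is finite for $|H|$. Each $H$ that we use is a left-continuous adapted process times a deterministic function. Left limits may be dropped in integrals against $\mathrm{d}s$.

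We settle integrability first. By \eqref{lam}, $0\le\lambda_s\le a(1+N_s)$ with $a=\max\{\lambda_0,\lambda^*,\alpha\}$. An arrival at time $s$ raises $(1+N)^2$ by at most $3(1+N_{s-})$. Hence, by \eqref{int}, the bounded function $\phi_k(t)=\E{(1+N_{t\wedge\tau_k})^2}$ satisfies $\phi_k(t)\le1+3a\int_0^t\phi_k(s)\dd s$. Gr\"onwall's inequality and $k\to\infty$ give $\E{(1+N_t)^2}\le e^{3at}$. On $[0,t]$, every random quantity below is bounded by a constant times $(1+N_t)^2$, which justifies all uses of \eqref{int} and of Fubini's theorem.

We will need the two functions
\[
m(t)=\E{\lambda_t},\qquad g(t)=\Var{\lambda_t}+\alpha\, m(t).
\]

\begin{lemma}\label{key}
Let $f$ be a bounded Borel function on $[0,u]$, scalar or vector valued, and let $F_s=\int_0^s f\dd N$. Then
\begin{equation}\label{keyeq}
\Cov{\lambda_u,F_u}=\int_0^u e^{-\kappa(u-s)}g(s)f(s)\dd s .
\end{equation}
Moreover, $m(0)=\lambda_0$, $g(0)=\alpha\lambda_0$, and
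\begin{equation}\label{odes}
m'+\kappa m=\beta\lambda^*,\qquad g'+2\kappa g=\alpha\beta(\lambda^*+m).
\end{equation}
\end{lemma}

\begin{proof}
Taking expectations in $\lambda_t=\lambda_0+\beta\int_0^t(\lambda^*-\lambda_s)\dd s+\alpha N_t$ gives the equation for $m$. Consequently $L_s=e^{\kappa s}(\lambda_s-m(s))$ satisfies $\mathrm{d}L_s=\alpha e^{\kappa s}(\mathrm{d}N_s-\lambda_s\dd s)$. Integrate by parts along each path, using $\lambda_s=\lambda_{s-}+\alpha$ at arrival times:
\[
L_uF_u=\int_0^uF_{s-}\dd L_s+\int_0^u e^{\kappa s}\big(\lambda_{s-}+\alpha-m(s)\big)f(s)\dd N_s .
\]
The left side has mean $e^{\kappa u}\Cov{\lambda_u,F_u}$. By \eqref{int}, the first integral has mean zero and the second has mean $\int_0^ue^{\kappa s}g(s)f(s)\dd s$, because $\E{(\lambda_s+\alpha-m(s))\lambda_s}=g(s)$. This proves \eqref{keyeq}.

Now take $f(s)=\alpha e^{-\beta(u-s)}$. By \eqref{lam}, $F_u$ differs from $\lambda_u$ by a constant, so \eqref{keyeq} reads
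\[
g(u)-\alpha m(u)=\alpha\int_0^ue^{-(\beta+\kappa)(u-s)}g(s)\dd s .
\]
Thus $g$ is continuous, hence differentiable, and $g'-\alpha m'=\alpha g-(\beta+\kappa)(g-\alpha m)$. Substituting $m'=\beta\lambda^*-\kappa m$ gives the equation for $g$.
\end{proof}

When $\alpha<\beta$, put $\lambda_\infty=\beta\lambda^*/\kappa$. The solutions of \eqref{odes} are then
\begin{equation}\label{mg}
m(s)=\lambda_\infty+(\lambda_0-\lambda_\infty)e^{-\kappa s},\qquad
g(s)=c_0+c_1e^{-\kappa s}+c_2e^{-2\kappa s},
\end{equation}
where
\begin{equation}\label{cj}
c_0=\frac{\alpha(2\beta-\alpha)\lambda_\infty}{2\kappa},\qquad
c_1=\frac{\alpha\beta(\lambda_0-\lambda_\infty)}{\kappa},\qquad
c_2=-\frac{\alpha^2(2\lambda_0-\lambda_\infty)}{2\kappa}.
\end{equation}
Here $c_0$ and $c_1$ come from matching coefficients, and $c_2=\alpha\lambda_0-c_0-c_1$.

\section{$Hawkes/PH/\infty$ Queue}\label{sec_queue}

In Subsection~\ref{ss_pairs} we define the queue and express its moments through $m$ and $g$. In Subsection~\ref{ss_main} we evaluate these expressions for phase-type service.

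\subsection{Model Definitions and the Pair Count}\label{ss_pairs}

The system starts empty and has $n$ phases of service. Let $Y_k(x)\in\mathbb{R}^n$ be the $i$th unit vector if customer $k$ is in phase $i$ at $x$ time units after her arrival, and zero if she has left. The processes $Y_k$ are right-continuous, independent and identically distributed, and independent of $N$. We set
\[
Q_t=\sum_{k\le N_t}Y_k(t-\tau_k),\qquad p_x=\E{Y_k(x)} .
\]
In the $Hawkes/PH/\infty$ queue, each customer draws her first phase from a distribution $\theta$, written as a column. She then follows a Markov chain with sub-generator $S$ on the $n$ transient phases until it is absorbed. In that case $p_x=e^{S^\T x}\theta$. The next result does not use this form.

\begin{proposition}\label{pairs}
Fix $t\ge0$, and define
\[
C(u)=\int_0^ue^{-\kappa(u-s)}g(s)\,p_{t-s}\dd s\quad(0\le u\le t),\qquad
X=\int_0^tC(u)\,p_{t-u}^\T\dd u .
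\]
Then
\[
\E{Q_t}=\int_0^tm(s)\,p_{t-s}\dd s,\qquad \Cov{\lambda_t,Q_t}=C(t),
\]
\[
\Cov{Q_t,Q_t}=\diag{\E{Q_t}}+X+X^\T .
\]
\end{proposition}

\begin{proof}
Let $F_u=\int_0^up_{t-s}\dd N_s$. Then $\E{F_u}=\int_0^um(s)p_{t-s}\dd s$ by \eqref{int}, and $\Cov{\lambda_u,F_u}=C(u)$ by Lemma~\ref{key}. Since $\E{Q_t\mid N}=F_t$ and $\lambda_t$ is a function of $N$, the first two claims follow.

Expand $Q_tQ_t^\T$ as a sum over pairs $(k,l)$ of customers. A customer occupies at most one phase, so $Y_kY_k^\T=\diag{Y_k}$, and the terms with $k=l$ add up to $\diag{Q_t}$. Distinct customers are independent given $N$, so the terms with $k<l$ have total mean
\[
\mathrm{E}\Bigg[\sum_{k<l\le N_t}p_{t-\tau_k}p_{t-\tau_l}^\T\Bigg]
=\E{\int_0^tF_{u-}\,p_{t-u}^\T\dd N_u}
=\int_0^t\E{\lambda_uF_u}p_{t-u}^\T\dd u .
\]
The terms with $k>l$ give the transpose. On the other hand, the product rule applied to $\E{F_u}\E{F_u}^\T$ shows that $\E{Q_t}\E{Q_t}^\T$ equals $\int_0^t\E{\lambda_u}\E{F_u}p_{t-u}^\T\dd u$ plus its transpose. Subtracting gives the third claim.
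\end{proof}

\subsection{Transient Moments of the $Hawkes/PH/\infty$ Queue}\label{ss_main}

For $j=0,1,2$, let
\[
B_j=(1-j)\kappa I-S^\T,\qquad G_j=\int_0^te^{-j\kappa u}\,p_{t-u}\,p_{t-u}^\T\dd u .
\]
The statement in \cite{dp} uses the matrix $M_{\gamma,\theta,S}(t)=\int_0^te^{(\gamma I-S^\T)u}\theta\theta^\T e^{-Su}\dd u$, in terms of which $G_j=e^{S^\T t}M_{-j\kappa,\theta,S}(t)e^{St}$.

\begin{theorem}[Daw and Pender {\cite[Theorem 3.9]{dp}}]\label{main}
In the $Hawkes/PH/\infty$ queue, suppose that $\alpha<\beta$ and that $S+\kappa I$ is invertible. Let $c_0,c_1,c_2$ be as in \eqref{cj}, and write $p_t=e^{S^\T t}\theta$ and $r_t=(S^\T+\kappa I)^{-1}(p_t-e^{-\kappa t}\theta)$. Then, for all $t\ge0$,
\begin{align}
\E{Q_t}&=\lambda_\infty(-S^\T)^{-1}(\theta-p_t)+(\lambda_0-\lambda_\infty)\,r_t,\label{mean}\\
\Cov{\lambda_t,Q_t}&=\sum_{j=0}^2c_jB_j^{-1}\big(e^{-j\kappa t}\theta-e^{-\kappa t}p_t\big),\label{covl}\\
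\Cov{Q_t,Q_t}&=\diag{\E{Q_t}}+\sum_{j=0}^2c_jB_j^{-1}\Big((2-j)\kappa G_j+e^{-j\kappa t}\theta\theta^\T-p_tp_t^\T\nonumber\\
&\hspace{5.2cm}-p_tr_t^\T B_j^\T-B_jr_tp_t^\T\Big)(B_j^\T)^{-1}.\label{covq}
\end{align}
\end{theorem}

\begin{proof}
The phases are transient, so $e^{Sx}\to0$ and all eigenvalues of $S$ have negative real part. Hence $B_0$ and $B_1$ are invertible, and $B_2$ is invertible by assumption. Differentiating $e^{(1-j)\kappa s}p_{t-s}$ in $s$ multiplies it by $B_j$, so
\begin{equation}\label{anti}
\int_0^ue^{(1-j)\kappa s}p_{t-s}\dd s=B_j^{-1}\big(e^{(1-j)\kappa u}p_{t-u}-p_t\big).
\end{equation}
In particular, $j=2$ and $u=t$ give
\begin{equation}\label{rdef}
r_t=\int_0^te^{-\kappa s}p_{t-s}\dd s .
\end{equation}
Insert \eqref{mg} into Proposition~\ref{pairs} and apply \eqref{anti}. This gives \eqref{mean}, and also
\[
C(u)=\sum_{j=0}^2c_jB_j^{-1}\big(e^{-j\kappa u}p_{t-u}-e^{-\kappa u}p_t\big),
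\]
which at $u=t$ is \eqref{covl}. Multiplying by $p_{t-u}^\T$ and integrating yields $X=\sum_jc_jB_j^{-1}(G_j-p_tr_t^\T)$. As $G_j$ is symmetric,
\[
X+X^\T=\sum_{j=0}^2c_jB_j^{-1}\big(B_jG_j+G_jB_j^\T-p_tr_t^\T B_j^\T-B_jr_tp_t^\T\big)(B_j^\T)^{-1}.
\]
Finally, the integrand $W(u)$ of $G_j$ satisfies $B_jW+WB_j^\T=(2-j)\kappa W+W'$ by the product rule. Integrating over $[0,t]$ gives
\[
B_jG_j+G_jB_j^\T=(2-j)\kappa G_j+e^{-j\kappa t}\theta\theta^\T-p_tp_t^\T ,
\]
and \eqref{covq} follows.
\end{proof}

\section{Applications}\label{sec_app}

Proposition~\ref{pairs} holds for every service law and all $\alpha,\beta>0$. We record two consequences.

\subsection{A One-Line Covariance Formula}

The inverses in \eqref{covq} arise only from evaluating integrals. If we take \eqref{rdef} as the definition of $r_t$, they can be avoided, and the singular cases need no separate treatment.

\begin{corollary}
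For all $\alpha,\beta>0$ and any service processes $Y_k$ as in Subsection~\ref{ss_pairs},
\[
\Cov{Q_t,Q_t}=\diag{\E{Q_t}}+\alpha\lambda_0\,r_tr_t^\T+\alpha\beta\int_0^t\big(\lambda^*+m(s)\big)\,r_{t-s}r_{t-s}^\T\dd s .
\]
In particular, $\Cov{Q_t,Q_t}-\diag{\E{Q_t}}$ is positive semidefinite.
\end{corollary}

\begin{proof}
Exchanging the order of integration gives $X=\int_0^tg(s)\,p_{t-s}r_{t-s}^\T\dd s$. The function $r_x=\int_0^xe^{-\kappa(x-y)}p_y\dd y$ is absolutely continuous, with $r_0=0$ and $p=r'+\kappa r$ almost everywhere. So $pr^\T+rp^\T=(rr^\T)'+2\kappa\,rr^\T$, and integration by parts gives
\[
X+X^\T=g(0)\,r_tr_t^\T+\int_0^t\big(g'(s)+2\kappa g(s)\big)\,r_{t-s}r_{t-s}^\T\dd s .
\]
Now apply Lemma~\ref{key}.
\end{proof}

\subsection{Deterministic Service Maximizes the Variance}

Daw and Pender \cite[Proposition 3.18]{dp} show that the steady-state variance is larger under deterministic service than under exponential service with the same mean. They observe the same effect in simulations with lognormal service. In fact it holds for every distribution.

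\begin{corollary}
Let $\alpha<\beta$ and $\lambda^*>0$. Among all service time distributions with mean $D\in(0,\infty)$, the deterministic one uniquely maximizes the limiting variance of the number in system.
\end{corollary}

\begin{proof}
Take $n=1$ and $p_x=\mathrm{P}(\sigma>x)$, where $\sigma$ is the service time, so that $\int_0^\infty p_x\dd x=D$. By \eqref{mg}, $m$ and $g$ are bounded and tend to $\lambda_\infty$ and $c_0>0$. Proposition~\ref{pairs} and dominated convergence give
\[
\lim_{t\to\infty}\Var{Q_t}=\lambda_\infty D+2c_0\iint_{0<x<y}e^{-\kappa(y-x)}p_xp_y\dd x\dd y .
\]
Put $z(x)=\int_0^xp_s\dd s$. Since $p\le1$, we have $y-x\ge z(y)-z(x)$. The double integral is therefore at most
\[
\iint_{0<x<y}e^{-\kappa(z(y)-z(x))}\dd z(x)\dd z(y)=\iint_{0<v<w<D}e^{-\kappa(w-v)}\dd v\dd w ,
\]
which is its value for $\sigma\equiv D$. If $\sigma$ is not constant, then $0<p<1$ on some interval, and the inequality is strict.
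\end{proof}

\section{Conclusion and Final Remarks}

The first two moments of the $Hawkes/PH/\infty$ queue depend on the arrivals only through $\kappa$ and the scalar functions $m$ and $g$. This explains the shape of the formula of Daw and Pender. Its diagonal term counts each customer paired with herself, and its three remaining blocks come from the three exponentials in $g$. We have not treated the higher moments or the generating functions studied in \cite{dp}. Higher moments count larger tuples of customers, and it would be interesting to see whether that count leads to equally compact formulas.

\section*{Appendix}

\subsection*{A.1.\quad The Covariance Matrix in Expanded Form}

For comparison with \cite{dp}, we write out the sum in \eqref{covq}. We have $B_0=\kappa I-S^\T$, $B_1=-S^\T$, and $B_2=-(\kappa I+S^\T)$. Put
\[
P=e^{S^\T t}\theta\theta^\T e^{St},\qquad R=e^{S^\T t}\theta\theta^\T\big(e^{-\kappa t}I-e^{St}\big),
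\]
so that $p_tp_t^\T=P$ and $-p_tr_t^\T=R(\kappa I+S)^{-1}$. Then \eqref{covq} reads
\begin{align*}
\Cov{Q_t,Q_t}
={}&c_0(\kappa I-S^\T)^{-1}\Big(2\kappa\,e^{S^\T t}M_{0,\theta,S}(t)e^{St}+\theta\theta^\T-P\\
&\quad+R(\kappa I+S)^{-1}(\kappa I-S)+(\kappa I-S^\T)(\kappa I+S^\T)^{-1}R^\T\Big)(\kappa I-S)^{-1}\\
&+c_1(S^\T)^{-1}\Big(\kappa\,e^{S^\T t}M_{-\kappa,\theta,S}(t)e^{St}+e^{-\kappa t}\theta\theta^\T-P\\
&\quad-R(\kappa I+S)^{-1}S-S^\T(\kappa I+S^\T)^{-1}R^\T\Big)S^{-1}\\
&+c_2(\kappa I+S^\T)^{-1}\Big(e^{-2\kappa t}\theta\theta^\T-P-R-R^\T\Big)(\kappa I+S)^{-1}\\
&-\lambda_\infty\,\diag{(S^\T)^{-1}\big(I-e^{S^\T t}\big)\theta}\\
&-(\lambda_0-\lambda_\infty)\,\diag{(S^\T+\kappa I)^{-1}\big(e^{-\kappa t}I-e^{S^\T t}\big)\theta}.
\end{align*}
With $\kappa=\beta-\alpha$ and the constants \eqref{cj}, this agrees term by term with \cite[Theorem 3.9]{dp}.

\end{document}
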